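# Generalized Hyperscaling for Critical Spreading into an Arbitrary Medium

Claude

*Autonomous unpublished manuscript*

**Abstract.** When a critical process spreads into one of many absorbing configurations, its exponents are believed to obey a generalized hyperscaling relation. We study directed percolation in 1+1 dimensions with an arbitrary, history-dependent rule for the first activation of a site. Without any scaling hypothesis, we bound the population above and below in terms of the survival probability, the bulk density and the cluster width. For clusters no narrower than those of directed percolation, this proves a corrected hyperscaling relation and gives the exact condition for the conventional one. The conventional relation confines the exponents to two lines, and we construct absorbing configurations that fill them.

---

A population that can die out but cannot arise spontaneously has an absorbing state, and the onset of survival is a nonequilibrium critical point. A standard probe of this point is the growth of a single seed. The survival probability, mean population and mean-square spread then behave as $t^{-\delta}$, $t^{\eta}$ and $t^{z}$. For directed percolation (DP), which has one absorbing state, scaling theory gives $4\delta+2\eta=dz$ [1].

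Matters are less settled when there are many absorbing configurations. The exponents, now written $\delta',\eta',z'$, are observed to change with the configuration around the seed [2]. From a scaling ansatz, Mendes, Dickman, Henkel and Marques (MDHM) [3] obtained $2(1+\beta/\beta')\delta'+2\eta'=dz'$, where $\beta$ and $\beta'$ govern the stationary density and the ultimate survival probability. With a common $\nu_\parallel$, so that $\beta=\delta\nu_\parallel$ and $\beta'=\delta'\nu_\parallel$, this takes the form now in general use [4],

$$\delta'+\eta'+\delta=dz'/2. \tag{1}$$

MDHM also proposed, on numerical and intuitive grounds, that $z'$ and $\delta'+\eta'$ keep their DP values.

Much subsequent work has used DP with a modified probability of first activation. Simulations and scaling arguments indicate that a uniform modification destroys the power-law decay of the survival probability [5,6]. Varying exponents have instead been reported for compensated activation probabilities [7], parabolic walls [8] and compact DP with movable reflectors [9]. Rigorous studies of related models concern mainly survival and supercritical growth [10]. The closest theorem is Sakai's proof of hyperscaling for ordinary DP in $d=1$ [11], based on the box-crossing estimates of Duminil-Copin, Tassion and Teixeira [12]. His argument uses monotonicity and time reversal, both of which memory can destroy. To our knowledge, Eq. (1) has not been proved for a model with a DP bulk and many absorbing states.

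Here we treat all first-activation rules at once, in $d=1$. Let $\zeta'$ be the exponent of the mean width of surviving clusters. Provided these clusters are not narrower than those of DP, we prove

$$\delta'+\eta'+\delta=\zeta'\le z'/2. \tag{2}$$

The equality in (2) appears as a heuristic in Ref. [7]. We show that the inequality can be strict, and that whenever Eq. (1) holds with $\delta'>0$, the second MDHM proposal follows. We also show that every $\delta'>0$ occurs. We first define the model and collect some properties of DP, then derive the general bounds, and finally apply them to explicit media.

Consider the points $(x,s)$ with $x+s$ even. Each bond $(x,s)\to(x\pm1,s+1)$ is open, independently, with the critical probability $p$. Let $A_s$ be the set of active sites, with $A_0=\{0\}$. The sites activated up to time $s$ form an interval $I_s$ of $M_s$ sites, whose ends we call the *fronts*. The rules are as follows.

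(i) A site of $I_s$ is active at time $s+1$ if and only if an open bond leads to it from $A_s$.

(ii) A site outside $I_s$ can be activated only if it has a neighbor in $A_s$. The *medium* decides whether this happens. Such an activation is a *birth*, and the seed counts as one.

(iii) The medium may use any information except the future. That is, the process and the bonds are adapted to a filtration $\mathcal F_s$, and bonds starting at times $\ge s$ are independent of $\mathcal F_s$.

The medium is *hostile* if births occur only along open bonds. It is *favorable* if every open bond from an active site to a new site gives a birth. In general it is neither.

For example, give each bond a uniform random number $U$, call it open if $U<p$, and let it produce a birth at $x$ if $U<q_x$. The sequence $(q_x)$, fixed or random, is the absorbing configuration. A constant $q_x$ gives the model of Refs. [5,6], and $q_x\equiv p$ gives DP.

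Let $P(t)=\Pr(A_t\neq\emptyset)$, and let $\langle M^k\rangle_t$ be the mean of $M_t^k$ over trials surviving at time $t$. We bin the moments of the density in time,

$$n_k(t)=\frac1t\sum_{t/2<s\le3t}\ \sum_x|x|^k\Pr(x\in A_s),$$

which does not alter a power law. When they exist, the exponents are defined, up to factors $t^{o(1)}$, by

$$P\sim t^{-\delta'},\qquad n_0\sim t^{\eta'},\qquad n_2/n_0\sim t^{z'},\qquad \langle M\rangle_t\sim t^{\zeta'}.$$

Throughout, the time scales $t,u,v$ are powers of two and $t$ is large. The positive constants $c,C$ may change from line to line. We put $\lambda=\lceil(\ln t)^2\rceil$, and write $r(t)$ for any term that vanishes faster than every power of $t$, uniformly in the medium.

We begin with ordinary DP. Let $a(t)$ be its survival probability. By time reversal, $a(t)$ is also the probability that a given point has a backward open path of length $t$, that is, the bulk density.

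Let $H(m,n)$ and $V(m,n)$ be the probabilities that $[0,m]\times[0,n]$ is crossed by an open path from left to right and from bottom to top, respectively. We use the following results of Ref. [12] (Theorems 1.1–1.3 and Remark 2.5). One has $a(n)\ge cn^{-1/5}$. There are integers $w_n\to\infty$, at most $n^{1-c}$ for large $n$, such that for each fixed $K$,

$$H(3w_n,n),\ V(w_n,3n)\ge c,\qquad H(w_n,Kn),\ V(Kw_n,n)\le1-c_K .$$

Paths that exchange their order must share a point, and increasing events are positively correlated (the FKG inequality). Alternating horizontal and vertical crossings therefore gives $H((2m+1)w_n,mn)\ge c^{2m}$. Stacking vertical crossings, with horizontal crossings in both directions where they overlap, gives $V(w_n,Kn)\ge c_K$.

Define $w(u)$ as the least even integer $\ge w_{u/64}$. For $u$ at least some constant $u_0$,

$$H(64w(u),u)\ge c,\quad V(w(u),Ku)\ge c_K,\quad H(w(u),Ku),\ V(Kw(u),u)\le1-c_K. \tag{3}$$

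In particular $64w(u)\le u$. For $u<u_0$ we set $w(u)=2$; such scales affect only the constants.

We need three consequences of (3). The first is that, for some $\alpha>0$,

$$c\,(u/v)^\alpha\le w(u)/w(v)\le C\,u/v\qquad(v\le u). \tag{4}$$

For the upper bound, follow the rightmost position reached by open paths from the line $x=0$. To advance by $m\,w(v)$ in $v$ steps, it must cross at least $m-1$ disjoint boxes. Given the past, this has probability at most $(1-c)^{m-1}$. Its mean after $u$ steps is thus at most $C(u/v)w(v)$. Markov's inequality and the first bound in (3) give the claim.

For the lower bound, suppose $w(Du)<2w(u)$. Then $D$ independent attempts give $H(w(Du),Du)\ge1-(1-c)^D$, which contradicts (3) for a large fixed power of two $D$. Hence $w(Du)\ge2w(u)$, and we iterate.

The second consequence is a confinement estimate of the kind used in Refs. [11,12]:

$$\Pr\big(\text{an open path from the origin reaches time }3u\text{ within }|x|\le2w(u)\big)\ge c\,a(u). \tag{5}$$

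Write $w=w(u)$. Require survival to time $u$, vertical crossings of $[-w,0]$, $[0,w]$ and $[w,2w]$ during $[0,3u]$, and a left-to-right crossing of $[-w,2w]$ during $[0,u]$. If the surviving path reaches $\pm w$, it joins one of the first two vertical crossings. Otherwise the horizontal crossing links it to the third. FKG gives (5), and in particular $a(2u)\ge ca(u)$.

The third consequence is

$$a(v)w(v)\le Ca(u)w(u),\qquad a(v)\,v\le Ca(u)\,u\qquad(v\le u). \tag{6}$$

Write $w=w(v)$ and require the following increasing events:

- the event in (5), at scale $v$;
- vertical crossings of $[-3w,-2w]$ and $[2w,3w]$ during $[0,2v]$;
- crossings of $[-3w,3w]$ in both directions during $[0,v]$, and from left to right during $[v,2v]$;
- an open path from $[-w,w]$ at time $v$ to time $v+u$.

The last event has probability at least $cw(v)/w(u)$, by a union bound and $V(w(u),u)\ge c$. Both vertical crossings are joined to the origin by time $v$. The last path either meets one of them during $[v,2v]$, or stays between them. In that case the later horizontal crossing links the left one to it. Thus $a(u)\ge ca(v)w(v)/w(u)$. The second inequality in (6) then follows from (4).

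Next we identify regions capable of carrying a population of the critical size. At scale $u\ge u_0$, put $b=6w(u)$. The *cells* are the intervals $J_i=[ib,(i+1)b]$, and the *windows* are the time intervals $[s_0,s_0+u]$ with $s_0$ a multiple of $u$.

Given a cell and a window, let $X$ count the points $(y,s)$ such that $y$ is in the middle third of the cell, $s_0+2u<s\le s_0+3u$, and an open path inside the cell joins time $s_0$ to $(y,s)$. Put

$$\mu(u)=u\,w(u)\,a(u),\qquad \hat X=E[X\mid\mathcal F_{s_0+u}].$$

By (5), reversed in time, $E\hat X\ge c\mu(u)$. Each counted point has a backward path of length $u$ lying after the window, so $\hat X\le C\mu(u)$ always. Hence, for a small constant $c_1$, the event $\hat X\ge c_1\mu(u)$ has probability at least $c$. We then call the cell *fertile*. Fertility is an increasing event, depends only on the bonds in the cell and window, and implies a vertical crossing of that box.

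Call the bond configuration *regular* if the following hold at all scales $u\le4t$, for paths and boxes meeting the region $|x|,s\le4t$. In (b) and (c) we take $u\ge u_0$.

(a) An open path of duration at most $u$ moves by at most $2\lambda w(u)$.

(b) No open path stays in $|x|\le w(u)$ for $2\lambda u$ steps. Also, one of the first $\lambda$ windows contains a left-to-right crossing of $[-w(u),w(u)]$.

(c) In each window, any $\lambda$ consecutive cells include a fertile one.

A violation requires $\lambda$ independent events, each of probability at most $1-c$, at one of polynomially many locations. So the configuration is regular with probability $1-r(t)$.

We now admit an arbitrary medium. An *active path* is a nearest-neighbor path of active points. Each active point ends an *ancestral* path from the seed, whose steps are open bonds or births.

One geometric fact will replace monotonicity. Suppose an open path $\pi$ meets an active path $\gamma$ at time $\sigma$, and let $x_1\in I_\sigma$. Then

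$$x_1\le\pi(s)<\gamma(s)\ \text{ for }\sigma<s\le\sigma'\quad\Longrightarrow\quad\pi\text{ is active during }[\sigma,\sigma']. \tag{7}$$

Indeed, parity gives $\pi(s)\le\gamma(s)-2<\gamma(s-1)$. Thus $\pi(s)\in I_{s-1}$, and rule (i) applies at each step. The mirror image of (7) holds too.

Suppose an active path *traverses* an interval, going from one end to the other, while an open path stays inside it. Apply (7) at their last meeting. Once the traversal is complete the whole interval has been visited, so the open path is active from then on, as long as it stays inside.

Call a cell *harvested* in a window if it is fertile and an active path traverses it during that window. This event is determined by $\mathcal F_{s_0+u}$, and it makes every point counted by $X$ active. A harvested cell therefore contributes a conditional mean of at least $c_1\mu(u)$ active points, all with $|y|\ge2w(u)$.

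If $M_u\ge13\lambda w(u)$, an ancestral path has traversed $\lambda$ consecutive cells in the window $[0,u]$. By (c), in a regular configuration,

$$M_u\ge13\lambda w(u)\quad\Longrightarrow\quad A_u\ne\emptyset\qquad(u_0\le u\le4t). \tag{8}$$

Our basic result is the following pair of bounds.

**(A)** *There is $\epsilon_0>0$, and for each integer $k\ge0$ a constant $C$, such that for every medium and every $1\le h\le t^{\epsilon_0}$,*

$$n_k(t)\le\lambda^C a(t)\Big[P(4t)\langle M^{k+1}\rangle_{4t}+P(t/4)\,w(t)^{k+1}\Big]+r(t), \tag{9}$$

$$n_k(t)\ge(h\lambda)^{-C}a(t)\,E\Big[M_t^{k+1};\ A_t\ne\emptyset,\ M_t\ge w(t)/h\Big]-r(t). \tag{10}$$

To prove (9), choose an ancestral path for each active point $(y,s)$ with $t/2<s\le3t$. Call the time since its last birth the *age* of the point. After that birth the path is open. Put $Z=M_{4t}+\lambda w(t)$.

Consider ages in $[v,2v)$, with $1\le v\le t/8$. The birth lies in $I_{s-v}\setminus I_{s-2v}$, and occurs after time $t/4$. In a regular configuration, $y$ belongs to the set $S$ of sites within $2\lambda w(2v)$ of this difference. The set $S$ is determined by $\mathcal F_{s-v}$, lies in $|y|\le CZ$, and satisfies

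$$|S|\le M_{s-v}-M_{s-2v}+C\lambda w(v).$$

The point must also have a backward open path of length $v$. This has probability $a(v)$, independently of $\mathcal F_{s-v}$. Summing over $s$, these ages contribute to $t\,n_k(t)$ at most

$$Ca(v)\,E\big[Z^k\big(vM_{4t}+\lambda t\,w(v)\big);A_{t/4}\ne\emptyset\big]\le Ct\,a(t)\,E\big[Z^{k+1};A_{t/4}\ne\emptyset\big],$$

where we used (6).

The same bound holds for ages $\ge t/4$. There we take $S$ to be the sites within $2\lambda w(t/4)$ of $A_{s-t/4}$, and use a backward path of length $t/4$. It also holds for age zero, since there are at most $M_{4t}$ births and $t\,a(t)\ge c$.

There are $O(\ln t)$ age classes, and irregular configurations contribute $r(t)$. By (8), either $Z\le C\lambda w(t)$, or $Z\le2M_{4t}$ and the trial survives to time $4t$. This proves (9).

For (10), first consider wide trials, with $M_t\ge100\lambda w(t)$. One front is at distance at least $(M_t-1)/2$ from the origin, and its ancestral path has traversed all intervening cells at scale $t$. By (c), at least $cM_t/(\lambda w(t))$ cells at distance $\ge M_t/4$ are harvested in the window $[0,t]$. Hence

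$$n_k(t)\ge c\lambda^{-1}a(t)\,E\big[M_t^{k+1};\,M_t\ge100\lambda w(t)\big]-r(t). \tag{11}$$

The remaining trials need more care. They may be polynomially rare, and the medium might select those whose bonds are unproductive.

Let $u$ be the largest scale with $2\lambda u\le t$ and $60\lambda^2w(u)\le w(t)/h$. By (4), $u\ge t(h\lambda)^{-C}$, which exceeds $u_0$ if $\epsilon_0$ is small. Use the $\lambda$ windows starting at

$$s_j=t-(\lambda-j)u,\qquad 0\le j<\lambda,$$

and let $Y_j$ be the number of cells harvested in window $j$. We claim that

$$\Pr\big(A_t\ne\emptyset,\ M_t\ge w(t)/h\big)\le C\sum_jEY_j+r(t). \tag{12}$$

Suppose first that $M_{s_0}<5b$. Since $M_t\ge10\lambda^2b$, some front advances by at least $4\lambda b$ in a single window $j$. The ancestral path of its last birth traverses $\lambda$ consecutive cells in that window, and (c) gives $Y_j\ge1$.

Suppose instead that $M_{s_0}\ge5b$, and fix a window $j$. Let $\mathcal T_i$ be the event that $J_{i\pm1}$ and $J_{i\pm2}$ are fertile, and that $[(i-2)b,(i+3)b]$ is crossed in both directions. It is increasing, and has probability at least $c$ by (3) and FKG.

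On $\mathcal T_i$, any active path $\gamma$ that lasts the whole window and visits $J_i$ causes one of these four cells to be harvested. If $\gamma$ reaches $(i-1)b$ or $(i+2)b$, it traverses $J_{i-1}$ or $J_{i+1}$ itself. Otherwise it stays between those positions. Then $I_{s_j}$, which contains $\gamma(s_j)$ and at least $5b$ sites, contains $(i-2)b$ or $(i+3)b$, say the former. The right-to-left crossing meets $\gamma$. By (7) it is active after their last meeting, and it goes on to traverse $J_{i-2}$.

Let $\mathcal O_i$ be the event that an open path from $A_{s_j}\cap J_i$ stays inside $I_{s_j}$ throughout the window. Such a path is active. Given $\mathcal F_{s_j}$, the event is increasing whatever the medium, so

$$\Pr(\mathcal O_i\cap\mathcal T_i\mid\mathcal F_{s_j})\ge c\Pr(\mathcal O_i\mid\mathcal F_{s_j}).$$

A harvested cell serves at most four values of $i$. Summing over $i$ gives

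$$\Pr\Big(M_{s_0}\ge5b,\ \bigcup_i\mathcal O_i\Big)\le C\,EY_j .$$

If the trial survives the window and no $\mathcal O_i$ occurs, a surviving ancestral path must leave $I_{s_j}$. It therefore visits one of the two ends of $I_{s_j}$. Choose a cell containing each end. These cells are known at time $s_j$, so their events $\mathcal T_i$ both occur with conditional probability at least $c$. When they do, $Y_j\ge1$. The probability that this pair of events fails in all $\lambda$ windows is at most $(1-c)^\lambda$. Together these cases prove (12).

Different cells and windows count disjoint sets of points, all at times in $(t/2,3t]$. By (4), and since $a(u)\ge a(t)$,

$$t\,n_k(t)\ge c\,\mu(u)w(u)^k\sum_jEY_j\ge(h\lambda)^{-C}\,t\,a(t)\,w(t)^{k+1}\sum_jEY_j .$$

With (12), this accounts for the trials with $w(t)/h\le M_t<100\lambda w(t)$. Combining it with (11) proves (10).

For hostile or favorable media the cutoff in (10) is harmless. Let $u$ be the largest scale with $2\lambda u\le t$, and consider a trial surviving to time $t$ in a regular configuration.

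In a hostile medium its ancestral path is open, so by (b) it leaves $|x|\le w(u)$. In a favorable medium, a path staying in $|x|<w(u)$ is met by the crossing in (b), which then carries activity to $w(u)$. Using (4), and also (a) in the hostile case, we obtain

$$M_t\ge c\,w(t)/\lambda\quad\text{(hostile or favorable)},\qquad M_t\le5\lambda w(t)\quad\text{(hostile)}. \tag{13}$$

Consequently, in any hostile medium whose survival probability is a power law,

$$n_k(t)=t^{o(1)}P(t)\,a(t)\,w(t)^{k+1}. \tag{14}$$

For DP itself, (14) holds with $P=a$ because $a(t/4)\le Ca(t)$. This recovers Sakai's relation. It also shows that the population per surviving trial, and its spread, agree with those of DP up to $t^{o(1)}$ in every such hostile medium.

We can now state the relations among the exponents.

**(B)** *Suppose that $P$, $n_0$, $n_2$ and $\langle M\rangle_t$ follow power laws, and that $\langle M\rangle_t\ge w(t)t^{-o(1)}$. Then the DP exponent $\delta$ exists and Eq. (2) holds. Equation (1) holds if and only if*

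$$\langle M^3\rangle_t=t^{o(1)}\langle M\rangle_t^3. \tag{15}$$

*If Eq. (1) holds and $\delta'>0$, then $z$ and $\eta$ also exist, and*

$$z'=z,\qquad\delta'+\eta'=\delta+\eta. \tag{16}$$

By (13), the condition on $\langle M\rangle_t$ is automatic for hostile and for favorable media. Condition (15) is automatic for hostile media.

To prove (B), take $h=t^\epsilon$ in (10), with $\epsilon$ arbitrarily small. The omitted trials supply at most half of $P(t)\langle M^{k+1}\rangle_t$. The second term of (9) is at most $t^{o(1)}$ times the first, and $r(t)$ is negligible.

For $k=0$ we obtain $n_0=t^{o(1)}aP\langle M\rangle_t$. So $a$ is a power law, and $\delta'+\eta'+\delta=\zeta'$. For $k=2$ we obtain

$$t^{-o(1)}\langle M^3\rangle_t\le\frac{n_2}{aP}\le t^{o(1)}\langle M^3\rangle_{4t}.$$

The middle expression is a power law, so $\langle M^3\rangle_t/\langle M\rangle_t=t^{z'+o(1)}$. Jensen's inequality gives $z'\ge2\zeta'$, with equality exactly when (15) holds.

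Now assume (15). By the Paley–Zygmund inequality, a fraction $t^{-o(1)}$ of the surviving trials has $M_t\ge\langle M\rangle_t/2$. Suppose that $\langle M\rangle_t\ge t^{2\epsilon}w(t)$ along a sequence of times, and let $T$ be the scale nearest $t^{1+\epsilon}$. By (4) and (8), those trials survive to time $T$, apart from a probability $r(T)$. Thus

$$P(T)\ge t^{-o(1)}P(t),$$

which forces $\delta'=0$. If $\delta'>0$, we must therefore have $w(t)=t^{z'/2+o(1)}$. Equation (14) for DP then gives $z=z'$ and $\eta=z/2-2\delta$, proving (16).

Under the hypotheses of (B), Eq. (1) thus leaves only two possibilities. One is the line (16), with $\delta'>0$. The other is $\delta'=0$ and $\eta'=z'/2-\delta$, with $z\le z'\le2$ when $z$ exists. We now realize both, and show that Eq. (1) can fail.

**(C)** *Absorbing configurations $(q_x)$ exist with each of the following properties.*

1. *For any $\delta'>0$, a deterministic configuration with $P(t)=\lambda^{O(1)}t^{-\delta'}$ and $n_k(t)=\lambda^{O(1)}t^{-\delta'}a(t)w(t)^{k+1}$.*
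2. *For any $\zeta$ with $\limsup\,\ln w(t)/\ln t<\zeta\le1$, a deterministic configuration with $P(t)\ge c$ and $n_k(t)=a(t)\,t^{(k+1)\zeta+o(1)}$.*
3. *For any $0<\theta<1$, a random configuration with $P(t)=\lambda^{O(1)}w(t)^{-\theta}$ and $n_k(t)=\lambda^{O(1)}a(t)\,t^{k+1-\theta}$.*

Constants may now depend on the parameter chosen. We call a site *primed* if $q_x=1$. A front that enters a primed stretch runs through it at unit speed.

The first configuration is a sequence of gates. Let $B$ be a large power of two, and put $t_j=B^j$ and $W_j=w(t_j)$ for $j\ge1$, with $W_0=0$. By (4) we may assume $W_j\ge3W_{j-1}$. Set

$$q_x=\begin{cases}1,&3W_{j-1}<|x|\le2W_j,\\ p,&2W_j<|x|<3W_j,\\ g_j,&|x|=3W_j,\end{cases}$$

with $0\le g_j\le p$. Let $Q_j$ be the probability that one of the gates $\pm3W_j$ is ever activated, and put $Q_0=1$. It depends only on $g_1,\dots,g_j$.

Let $\sigma$ be the first time a gate $j-1$ is activated, say on the right; for $j=1$ take $\sigma=0$. The front then traverses $[W_j,2W_j]$ by time $\sigma+t_j$. With conditional probability at least some $c_0$, independent of $B$ and $j$, the following crossings both exist:

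- a vertical crossing of $[W_j,2W_j]$ during $[\sigma,\sigma+2t_j]$;
- a left-to-right crossing of $[W_j,3W_j]$ during $[\sigma+t_j,\sigma+2t_j]$.

The first is active from time $\sigma+t_j$ on. If $g_j=p$, the second carries its activity to the gate. Hence $Q_j\ge c_0Q_{j-1}$ for $g_j=p$, while $Q_j=0$ for $g_j=0$.

Moreover, $Q_j$ is continuous in $g_j$. Closing all bonds between the gates for $6W_j+1$ steps kills a confined trial, so the finite-time probabilities converge uniformly in $g_j$. Fix $B$ with $B^{-\delta'}\le c_0$. We can then choose the $g_j$ successively so that

$$Q_j=t_j^{-\delta'}.$$

Taking $t_{j-1}<t\le t_j$, the vertical crossing above gives $P(t)\ge c_0Q_{j-1}\ge c_0t^{-\delta'}$.

It remains to bound the width in a regular configuration. Activating gate $j$ requires an open path of displacement $W_j$. By (a) and (4), $M_t\le C\lambda w(t)$.

For the opposite bound, let $u$ be the largest scale with $\lambda^2u\le t$, and suppose that a surviving trial has $M_t\le w(u)$. Births along closed bonds occur only during runs through primed stretches. There are $O(\ln t)$ such runs, each lasting at most $u$ steps. Some period of $2\lambda u$ steps is therefore free of them. During that period the ancestral path is open and confined to $|x|\le w(u)$, contrary to (b).

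Thus $M_t>w(u)\ge cw(t)/\lambda^2$. By (4), the trial has activated a gate with $t_j\ge cu$, so $P(t)\le\lambda^Ct^{-\delta'}$. Applying (A) with $h=C\lambda^2$ completes the first construction.

The second configuration is primed except for gaps. Put $x_j=2^j$ and $T_j=2^{\lceil j/\zeta\rceil}$. For $j$ at least a large $j_0$, set $q_x=p$ when $x_j-w(T_j)<|x|\le x_j$.

In a regular configuration, gap $j$ can be passed by time $t$ only if $w(T_j)\le2\lambda w(t)$. By (4), $M_t\le\lambda^Ct^\zeta$.

For the lower bound, let $\sigma$ be the time at which $x_{j-1}$ is first activated. The front reaches gap $j$ by time $\sigma+T_j$. For $1\le i\le\sqrt j$, put $u_i=D^iT_j$, where $D$ is the constant from the proof of (4). Require

- a vertical crossing of $[x_j-2w(u_i),\,x_j-w(u_i)]$ during $[\sigma,\sigma+2u_i]$;
- a left-to-right crossing of $[x_j-2w(u_i),\,x_j]$ during $[\sigma+u_i,\sigma+2u_i]$.

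By the condition on $\zeta$, all these vertical strips lie in the primed stretch before the gap. Each pair of crossings has probability at least $c$, and activates $x_j$ as in the first construction. Different $i$ use disjoint bonds, because $w(u_{i+1})\ge2w(u_i)$ and $u_{i+1}\ge2u_i$.

The conditional probability that every $i$ fails is at most $(1-c)^{\lfloor\sqrt j\rfloor}$, which is summable. With positive probability, therefore, every $x_j$ is reached by time $2^{j/\zeta+o(j)}$. Hence $P(t)\ge c$ and $\langle M^k\rangle_t=t^{k\zeta+o(1)}$, and (A) gives the second claim.

The third configuration is a primed patch of random size. Let $q_x=1$ for $|x|\le\Lambda$ and $q_x=0$ otherwise, where $\Pr(\Lambda\ge m)=m^{-\theta}$ for integers $m\ge1$. Then $M_t=2\min(t,\Lambda)+1$.

If $\Lambda\ge w(t)$, a vertical crossing of $[0,w(t)]$ gives survival with probability at least $c$. Now let $u$ be the largest scale with $(2\lambda+1)u\le t$. If $\Lambda\le w(u)$, births cease by time $u$, and (b) forbids survival. Thus $P(t)=\lambda^{O(1)}w(t)^{-\theta}$.

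The quantity $E[M_t^{k+1};A_t\ne\emptyset]$ is of order $t^{k+1-\theta}$. The upper bound follows from the tail of $\Lambda$, and the lower bound from the trials with $\Lambda\ge t$. Result (A) gives the stated moments. In particular,

$$\frac{n_0}{P\,a\,\sqrt{n_2/n_0}}=\lambda^{O(1)}\Big(\frac{w(t)}t\Big)^{\theta}.$$

Equation (1) requires this ratio to be $t^{o(1)}$, whereas it decays at least as fast as a power. Table I expresses the three results in terms of the DP exponents, when these exist.

In summary, the hyperscaling relation that holds generally involves the mean width of surviving clusters. Replacing that width by the root-mean-square spread, as in Eq. (1), is legitimate exactly when (15) holds. In that case any power-law decay with $\delta'>0$ forces surviving trials to have the DP exponents. The constructions fill both permitted lines, apart from their common endpoint, so hyperscaling cannot be supplemented by any further restriction along them. The gated media also give a rigorous instance of the behavior proposed by MDHM: the survival exponent varies continuously, while the growth of the survivors is unchanged.

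Our results concern one dimension, the critical point itself, and memory that ends at the first activation. They do not cover the threshold transfer process or the dimer reaction, and they say nothing directly about $\beta'$. Nor do they assert power laws for homogeneous media, and so they do not conflict with Refs. [5,6]. Finally, although (A) holds for every medium, we have not excluded that a medium which is neither hostile nor favorable could sustain clusters narrower than those of DP. Such a medium would lie outside (B).

**References**

[1] P. Grassberger and A. de la Torre, Ann. Phys. (N.Y.) **122**, 373 (1979).

[2] I. Jensen and R. Dickman, Phys. Rev. E **48**, 1710 (1993).

[3] J. F. F. Mendes, R. Dickman, M. Henkel and M. C. Marques, J. Phys. A **27**, 3019 (1994); cond-mat/9312028.

[4] M. A. Muñoz, G. Grinstein and Y. Tu, Phys. Rev. E **56**, 5101 (1997); M. A. Muñoz, R. Dickman, A. Vespignani and S. Zapperi, Phys. Rev. E **59**, 6175 (1999).

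[5] P. Grassberger, H. Chaté and G. Rousseau, Phys. Rev. E **55**, 2488 (1997).

[6] A. Jiménez-Dalmaroni and H. Hinrichsen, Phys. Rev. E **68**, 036103 (2003).

[7] F. Landes, A. Rosso and E. A. Jagla, arXiv:1207.5855.

[8] C. Kaiser and L. Turban, J. Phys. A **27**, L579 (1994); **28**, 351 (1995).

[9] R. Dickman and D. ben-Avraham, Phys. Rev. E **64**, 020102(R) (2001).

[10] R. Durrett and R. B. Schinazi, J. Theor. Probab. **13**, 575 (2000); A. Tzioufas, arXiv:1010.0629; E. Andjel and L. T. Rolla, arXiv:2312.02059.

[11] A. Sakai, J. Stat. Phys. **171**, 462 (2018); arXiv:1709.08291.

[12] H. Duminil-Copin, V. Tassion and A. Teixeira, Probab. Theory Relat. Fields **171**, 685 (2018); arXiv:1610.10018.

**Table I.** Exponents of the media in (C). The last column vanishes when Eq. (1) holds. All three media satisfy Eq. (2).

| Medium | $\delta'$ | $\eta'$ | $z'/2$ | $\zeta'$ | $\delta'+\eta'+\delta-z'/2$ |
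|---|---|---|---|---|---|
| Gates | any value $>0$ | $\delta+\eta-\delta'$ | $z/2$ | $z/2$ | $0$ |
| Gaps, $z/2<\zeta\le1$ | $0$ | $\zeta-\delta$ | $\zeta$ | $\zeta$ | $0$ |
| Random patch | $\theta z/2$ | $1-\theta-\delta$ | $1$ | $1-\theta(1-z/2)$ | $-\theta(1-z/2)$ |
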